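# Stability of the φ⁴-vector model: nonperturbative bounds and a revised value of ω_h

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the order parameter is a spatial vector, the φ⁴ action may contain the term $h(\partial_\alpha\varphi_\alpha)^2$. The stability of the Heisenberg fixed point is then decided by a very small exponent $\omega_h$. Resummed $\varepsilon$ expansions give $0.0156(3)$ at four loops and $0.0157$ at five loops. We study this exponent directly in three dimensions, using exact spin-two sum rules with a positive kernel. Assuming conformal invariance, unitarity, a gap in the spin-two spectrum and published bootstrap data for the lightest operators, we prove that $0.010<\omega_h<0.029$. No series is truncated or resummed in this proof. Restricting the same sum rules to the five leading operators gives the estimate $\omega_h=0.0188(3)$, which is 20% above the resummed values. The procedure reproduces the known exponent of the $O(2)$ model, and the larger value is supported by the four-loop ratio $\omega_h/\eta$.

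## I. Introduction

Rotational symmetry allows two gradient terms for a vector order parameter, and the usual $O(n)$ model retains only one. The second, $h(\partial_\alpha\varphi_\alpha)^2$, was examined in the lowest order by Fisher and Aharony [1] and found to be very weakly irrelevant. Adzhemyan and Kudlis [2] extended the calculation to four loops in $d=4-2\varepsilon$ and obtained $\omega_h=0.0156(3)$ after resummation.

The exponent is the anomalous dimension of a spin-two operator of the $O(n)$ model, so the four-loop results of Ref. [3] and the five-loop results of Ref. [4] also apply to it. The five-loop Padé approximant gives $0.0157$. The numerical bootstrap value quoted in Ref. [4] is $0.013(18)$, which is compatible with zero. Unitarity forbids a negative value, but it does not say how far from marginality the term lies. To our knowledge, no positive lower bound has been obtained.

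Here we derive such a bound, and then reconsider the value itself. The method rests on the Lorentzian inversion formula of Caron-Huot [5] and on the positivity of the double discontinuity. Evaluating its generating function at a finite cross-ratio is an established way to estimate the spectra of the Ising and $O(2)$ models [5–7], and positive dispersive sum rules were developed in Ref. [8]. We use a version at fixed integer spin in which every omitted term has a known sign or can be bounded.

Section II introduces the model and the sum rules. Section III contains the bounds and the numerical estimates, and Sec. IV concludes. Two appendices give the derivations.

## II. Model and sum rules

We consider the action

$$S=-\int d^dx\Big[\tfrac12(\partial_\beta\varphi_\alpha)^2+\tfrac12m^2\varphi_\alpha^2+\tfrac12h(\partial_\alpha\varphi_\alpha)^2+\tfrac{u}{4!}(\varphi_\alpha^2)^2\Big]\tag{1}$$

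for a field with $n=d$ components. At $h=0$ the field indices and the spatial indices rotate independently. Up to total derivatives, the $h$ term has two parts. One is a multiple of $(\partial_\beta\varphi_\alpha)^2$ and belongs to the symmetric theory. The other is the full contraction of the operator $\mathcal O\sim\varphi_a\partial_\mu\partial_\nu\varphi_b$, taken symmetric and traceless in both pairs of indices. Hence

$$\omega_h=\Delta_{\mathcal O}-d,\tag{2}$$

and the spin-two unitarity bound gives $\omega_h\ge0$. From now on $d=3$. We keep $n$ explicit for a later comparison with $n=2$.

Let $\delta=(1+\eta)/2$ be the dimension of the field. We use the cross-ratios $U=z\bar z$ and $V=(1-z)(1-\bar z)$, with $z=4\rho/(1+\rho)^2$ and likewise for $\bar z$ [9]. The four-point function has singlet, symmetric traceless and antisymmetric parts $G_S,G_T,G_A$. After removing the standard prefactor, $\langle\varphi_1\varphi_1\varphi_1\varphi_1\rangle$ and $\langle\varphi_1\varphi_1\varphi_2\varphi_2\rangle$ become

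$$G_+=1+\frac{G_S+(n-1)G_T}{n},\qquad G_-=1+\frac{G_S-G_T}{n}.$$

Crossing symmetry reads

$$G_+=(U/V)^\delta\,G_+(1-z,1-\bar z),\qquad G_-=\tfrac12(U/V)^\delta\,(G_T+G_A)(1-z,1-\bar z).\tag{3}$$

Each part has an expansion in two-dimensional blocks with nonnegative coefficients [10]:

$$G_R=\sum_{a,\bar a}P^R_{a\bar a}\,k_a(z)k_{\bar a}(\bar z),\qquad k_a(z)=z^a\,{}_2F_1(a,a;2a;z)=(4\rho)^a\,{}_2F_1(\tfrac12,a;a+\tfrac12;\rho^2).\tag{4}$$

A primary of dimension $\Delta$ and spin $\ell$ produces terms with $a+\bar a=\Delta,\Delta+2,\dots$ and $|\bar a-a|=\ell,\ell-2,\dots$. We denote by $P$ the coefficient of its leading term. The spins in $G_S$ and $G_T$ are even. For the stress tensor $\Theta$ and the $O(n)$ current $J$, Ward identities give $P_\Theta=3\delta^2/(8c_T)$ and $P_J=1/(2c_J)$. Here $c_T$ and $c_J$ are the central charges divided by their free values.

The bounds rely on three assumptions.

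(i) The Heisenberg point is a unitary conformal field theory containing $\Theta$ and $J$.

(ii) The only spin-two primaries with $\Delta<4$ in $G_S$ and $G_T$ are $\Theta$ and $\mathcal O$. This agrees with the five-loop spectrum [4].

(iii) The lightest scalars $s$ in $G_S$ and $t$ in $G_T$, and the central charges, satisfy

$$\begin{gathered}0.51886\le\delta\le0.51901,\quad 1.594\le\Delta_s\le1.596,\quad1.2092\le\Delta_t\le1.2099,\\ P_s\ge0.822,\quad P_t\ge1.526,\quad c_J\le0.908,\quad c_T\ge0.9435.\end{gathered}\tag{5}$$

These ranges contain the error intervals of Ref. [11]. Its central values are $\delta=0.518942$, $\Delta_s=1.59489$, $\Delta_t=1.20954$, $P_s=3\lambda_{\varphi\varphi s}^2=0.82455$, $P_t=2\lambda_{\varphi\varphi t}^2=1.52954$, $c_J=0.90632$ and $c_T=0.944524$. The errors of the last four were estimated there by sampling. Assumptions (i) and (iii) imply $a,\bar a\ge1/2$ in Eq. (4).

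Write the double discontinuity as

$$\mathrm{dDisc}\,G=G(\rho,\bar\rho)-\tfrac12G(\rho,\bar\rho^{-1}+i0)-\tfrac12G(\rho,\bar\rho^{-1}-i0).$$

For $\lambda=e^{-L}<1$ we define

$$F[G]=\frac{2\lambda^{-\delta}}{\pi\mathcal N}\int_0^1\!dx\int_0^1\!dy\;K\;\mathrm{dDisc}\,G(\rho=\lambda xy,\ \bar\rho=x),\tag{6}$$

$$K=\frac{(1-x^2)\,y}{\sqrt{(1-y)(1-x^2y)}},\qquad\mathcal N=\frac{4^{1+\delta}\pi\,\Gamma(2\delta+1)}{\Gamma(\delta)^2}.$$

Appendix A shows that, for $G=G_S$ and $G=G_T$,

$$F[G]=\frac1{\mathcal N}\sum_{\bar a-a\ge2}4^{a+\bar a}\,m_{a\bar a}\,B(\bar a-\tfrac12,\tfrac12)\,P_{a\bar a}\,\lambda^{\bar a-2-\delta}.\tag{7}$$

Here $m_{a\bar a}>0$ is the coefficient of $\rho^{\bar a-a-2}$ in ${}_2F_1(\frac12,a;a+\frac12;\rho^2)$. Scalars do not appear in this sum.

Separating the leading terms of $\Theta$ and $\mathcal O$, we write $F[G_S]=E+r_S$ and $F[G_T]=Y+r_T$, where

$$E=\alpha e^{\eta L/2},\quad\alpha=\frac{8\,\Gamma(1+\delta)^2}{\pi4^\delta\,\Gamma(2\delta+1)\,c_T},\qquad Y=\beta e^{\mu L},\quad\mu=\frac{\eta-\omega_h}2.\tag{8}$$

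Equation (5) gives $\alpha\le1.018$, while $\beta\ge0$ is unknown. By (ii) and unitarity, every other term in Eq. (7) has $a+\bar a\ge4$, and hence $\bar a\ge3$. Thus $r_S$ and $r_T$ are sums of exponentials with positive coefficients, each decaying in $L$ at a rate of at least $1-\delta$.

The same integrals can be evaluated in the crossed channel. Put $\xi=(1-\bar z)/\bar z$. The $y$ integration produces a Legendre function, and

$$\iint K\,(xy)^p\xi^q=4\int_0^\infty\!d\xi\,\xi^qQ_{p+1}(1+2\xi)=\frac{2\,\Gamma(q+1)^2\,\Gamma(p+1-q)}{\Gamma(p+3+q)}.\tag{9}$$

The identity operator therefore contributes

$$I=F[(U/V)^\delta]={}_2F_1(2\delta,2\delta+1;3;\lambda).$$

With $\Sigma_R=F[(U/V)^\delta G_R(1-z,1-\bar z)]$, Eq. (3) yields two exact sum rules:

$$E-Y+r_S-r_T=\tfrac n2(\Sigma_T+\Sigma_A),\tag{10}$$

$$E+(n-1)Y+r_S+(n-1)r_T=nI+\Sigma_S+(n-1)\Sigma_T.\tag{11}$$

The double discontinuity multiplies a crossed-channel term by $2\sin^2\pi(\bar a-\delta)$. Each term thus enters $\Sigma_R$ as a nonnegative multiple of

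$$\iint K\,(xy)^\delta\,\xi^{-\delta}k_{\bar a}(1-\bar z)\,g_a(\lambda xy),\qquad g_a(\rho)=(1-\rho)^{-2\delta}k_a(1-z).\tag{12}$$

## III. Bounds and numerical estimates

We set $n=3$ and denote derivatives with respect to $L$ by primes. Appendix B shows that each term (12) is nondecreasing for $L\ge4$. We may therefore obtain lower bounds on $\Sigma_R'$ by keeping only $s$, $t$ and the leading term of $J$.

Let $\langle\cdots\rangle_q$ be the average with weight $K(xy)^\delta\xi^q$. An operator of twist $2\delta+2q$ with block $\mathcal G$ contributes

$$W=P\,w(q)\,\big\langle(1-\rho)^{-2\delta}\xi^{-\delta-q}\,\mathcal G(1-z,1-\bar z)\big\rangle_q,\qquad w(q)=\frac{2\,\Gamma(\delta)^2\,\Gamma(\delta+1-q)}{\Gamma(2\delta+1)\,\Gamma(-q)^2\,\Gamma(\delta+3+q)}.$$

For such an operator we define

$$\bar a=\frac{\Delta+\ell}2,\qquad C_{\bar a}=\frac{\Gamma(2\bar a)}{\Gamma(\bar a)^2},\qquad\sigma^0=P\,C_{\bar a}\,w(q),\qquad\Psi(\xi)={}_2F_1(a,b;c;-\xi).$$

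The parameters are $(a,b,c)=(\frac\Delta2,\frac{\Delta-1}2,\Delta-\frac12)$ for a scalar, and $(\frac12,\frac12,1)$ for the term $k_{3/2}(1-z)k_{1/2}(1-\bar z)$ of the current. According to Appendix B,

$$W'\ge(1-2\sqrt\lambda)^{2\bar a}\,\sigma^0(1-A),\qquad A=0.7\,b\,(a/c)^{3/4}\langle\xi^{3/4}\rangle_q,\tag{13}$$

for $L\ge4$. All these constants follow from Eq. (9) in closed form and are listed in Table I.

**Table I.** Bounds valid throughout the ranges (5).

| | $\sigma^0\ge$ | $A\le$ | $\langle\ln(1/xy)\rangle_q\le$ |
|---|---|---|---|
| $s$ | 0.0290 | 0.157 | not needed |
| $t$ | 0.00570 | 0.038 | 1.17 |
| $J$ | 0.00078 | 0.091 | 1.17 |

We begin with the upper bound. Differentiating Eq. (11) gives

$$\tfrac\eta2E+2\mu Y\ge|r_S'|+2|r_T'|+W_s'+2W_t'-3|I'|.\tag{14}$$

At $L=10$ we have $W_s'+2W_t'-3|I'|\ge0.0346$ and $E\le1.232$, so that $\frac\eta2E<0.024$. It follows that $\mu>0$. Together with unitarity this gives $0<\mu\le\eta/2$.

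The right side of Eq. (10) is nonnegative, so $Y\le E+r_S$. The decay rate of $r_S$ gives $2\mu r_S\le|r_S'|$. Equation (14) then becomes

$$\big(\tfrac32\eta-\omega_h\big)E\ge2|r_T'|+W_s'+2W_t'-3|I'|.\tag{15}$$

At $L=10$ this yields $\omega_h\le0.05703-0.0346/1.232<0.029$.

The same inequality controls the unknown heavy operators. At $L=4$ we have $\frac32\eta E\le0.0627$, $3|I'|\le0.0399$ and $W_s'+2W_t'\ge0.0222$. Consequently,

$$2|r_T'(4)|\le0.081,\qquad2|r_T'(14)|\le0.081\,e^{-10(1-\delta)}<6.7\times10^{-4}.\tag{16}$$

For the lower bound we act on Eq. (10) with $\partial_L-\mu$. This removes $Y$, and with it the unknown coefficient $\beta$. The term $r_S$ contributes with a negative sign, and $|r_T'|+\mu r_T\le1.04|r_T'|$. Therefore

$$\omega_hE+2.08\,|r_T'|\ge3\,(\partial_L-\mu)(\Sigma_T+\Sigma_A).\tag{17}$$

At $L=14$, Appendix B gives

$$\begin{aligned}(\partial_L-\mu)(\Sigma_T+\Sigma_A)&\ge\sum_{t,J}(1-2\sqrt\lambda)^{2\bar a}\sigma^0\Big[(1-15.4\mu)(1-A)-\mu\big\langle\ln\tfrac1{xy}\big\rangle_q\Big]-10^{-8}\\&\ge0.00617-0.103\,\mu.\end{aligned}\tag{18}$$

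We insert Eqs. (16) and (18) in Eq. (17), with $E(14)\le1.329$, $\mu=(\eta-\omega_h)/2$ and $\eta\le0.03802$. The result is $1.175\,\omega_h\ge0.0119$. Under assumptions (i)–(iii) we have thus proved

$$\boxed{0.010<\omega_h<0.029.}\tag{19}$$

We now turn to the value of the exponent. The rest of this section is an approximation, and its error is estimated rather than proved.

The interval (19) is wide mainly because $L$ had to be large to control the remainders. Following the usual practice [5–7], we now keep only the leading small-$\lambda$ form of each term, so that $I=1$ and $r_S=r_T=0$. In the crossed channel we retain $s,t,J,\Theta$ and $\mathcal O$. Each contributes

$$W=\sigma(L+L_0),\qquad\sigma=\sigma^0\langle\Psi\rangle_q.$$

For the full block of a conserved current, $\Psi$ is replaced by 1. For $\mathcal O$ we use $\sigma_{\mathcal O}\simeq(2\mu/\eta)^2\sigma_\Theta$. The shifts $L_0$ affect the result only weakly, and we take them from the leading term of Eq. (4):

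$$L_0=\langle\ln(1/4xy)\rangle_q+2\psi(1)-2\psi(\bar a).$$

Eliminating $Y$ from Eqs. (10) and (11) and differentiating gives

$$\frac\eta2E(L)=\frac{\sigma_s+\sigma_\Theta}n+\frac{(n-1)(n+2)}{2n}(\sigma_t+\sigma_{\mathcal O})+\frac{n-1}2\sigma_J.\tag{20}$$

This equation expresses conservation of the stress tensor, and we use it to fix $L=L_*$. With $\Phi=\frac n2(W_t+W_J+W_{\mathcal O})$, Eq. (10) then gives

$$\omega_h=\frac{2\Phi'-\eta\Phi}{E-\Phi}\bigg|_{L=L_*}.\tag{21}$$

As a check of the normalization, near four dimensions only $t$ contributes to $\Phi$ at leading order. There $\delta\to1$, $P_t\to2$ and $q=\varepsilon/6$, and Eq. (21) gives $nq^2/3=\varepsilon^2/27$, in agreement with Ref. [2].

The three-dimensional results are collected in Table II. The averages $\langle\Psi\rangle$ are one-dimensional integrals with the Legendre weight of Eq. (9).

**Table II.** Solution of Eqs. (20) and (21), with central values from Ref. [12] for $n=2$ and Ref. [11] for $n=3$. The slopes $\sigma$ are in units of $10^{-3}$.

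| $n$ | $\langle\Psi_s\rangle$ | $\langle\Psi_t\rangle$ | $\sigma_s$ | $\sigma_t$ | $\sigma_J$ | $\sigma_\Theta$ | $\sigma_{\mathcal O}$ | $L_*$ | $\Delta_{\mathcal O}-3$ |
|---|---|---|---|---|---|---|---|---|---|
| 2 | 0.923 | 0.969 | 23.21 | 7.13 | 0.804 | 0.83 | 0.30 | 1.2 | 0.0154 |
| 3 | 0.907 | 0.972 | 26.50 | 5.59 | 0.791 | 0.82 | 0.21 | 0.86 | 0.0188 |

The first row is a test. The numerical bootstrap of the $O(2)$ model gives $\Delta_{\mathcal O}\approx3.0154$ [7, 13], a value not used in our calculation.

Fixing $L_*$ by Eq. (20) also reduces the effect of omitted operators. For $n=3$, an extra slope $\sigma$ in the sector $S$, $T$ or $A$ changes $\omega_h$ by about $-0.5\sigma$, $0.5\sigma$ or $1.5\sigma$, respectively. Taking the smallest retained slope as the measure of those omitted, we arrive at

$$\omega_h=0.0188(3).\tag{22}$$

The four-loop series itself supports the larger value. We compare the result of Ref. [2] with the known expansion of $\eta$ [13], both taken at $n=4-2\varepsilon$:

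$$\omega_h=\frac{\varepsilon^2}{27}\Big[1+\frac53\varepsilon+\Big(\frac{2605}{1296}-\frac73\zeta_3\Big)\varepsilon^2+\dots\Big],\qquad\eta=\frac{\varepsilon^2}{12}\Big[1+\frac53\varepsilon+\Big(\frac{59}{36}-\frac73\zeta_3\Big)\varepsilon^2+\dots\Big].$$

At $\varepsilon=1/2$ the second series sums to $0.0321$, which is 15% below the bootstrap value $0.03788$. The first series has almost the same shape, so a similar deficit should be expected. In the ratio, both the linear term and $\zeta_3$ cancel:

$$\frac{\omega_h}\eta=\frac49\Big[1+\frac{481}{1296}\varepsilon^2+O(\varepsilon^3)\Big].\tag{23}$$

With the bootstrap value of $\eta$ this gives $\omega_h\approx0.0184$, within about 2% of Eq. (22).

## IV. Conclusion

We have bounded the stability exponent of the φ⁴-vector model without perturbation theory. Under assumptions (i)–(iii), it lies between $0.010$ and $0.029$. The term $h(\partial_\alpha\varphi_\alpha)^2$ is therefore strictly irrelevant at the Heisenberg point, and the corrections to scaling that it produces decay extremely slowly.

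Our estimate $\omega_h=0.0188(3)$ indicates that the four- and five-loop resummations are too low. The proven interval still contains their values, so this last statement rests on the truncated sum rules and their checks. Sharper control of the remainder $r_T$ at small $L$ would be needed to turn it into a bound.

## Appendix A: Derivation of the sum rule

We adapt the contour argument of Ref. [5]. For $0<y<1$ put $G_y(X)=G(\rho=\lambda y/X,\ \bar\rho=X)$, with $G=G_S$ or $G_T$. This function is even in $X$. It is analytic in the plane cut along the real intervals $|X|\le\lambda y$ and $|X|\ge1$, and it is bounded at infinity. These are the standard consequences of unitarity and of the convergence of the operator product expansion [5].

In the first term of dDisc we change variables from $(x,y)$ to $(x,x^2y)$. In the other two we set $X=1/x$. All three terms acquire the same kernel:

$$\iint K\,\mathrm{dDisc}\,G=-\frac12\int_0^1\!dy\int_{\sqrt y}^\infty\!dX\,H\,\big[G_y(X+i0)+G_y(X-i0)\big],\qquad H=\frac{y\,(X^2-1)}{X^3\sqrt{(1-y)(X^2-y)}}.$$

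The singularity $|X-1|^{-2\delta}$ of $G_y$ is integrable against $H$ because $\delta<1$.

With its cut placed on $[-\sqrt y,\sqrt y]$, the kernel is even and falls as $X^{-2}$. The two banks therefore combine into one integral over $|X|>\sqrt y$, just above the real axis. Closing it in the upper half-plane leaves $+\frac12$ times an integral from $-\sqrt y$ to $\sqrt y$.

On the upper bank of its cut $H$ is odd, so the real segments $\sqrt{\lambda y}<|X|<\sqrt y$ cancel. What remains is the semicircle $|X|=\sqrt{\lambda y}$, on which $|\rho|=|\bar\rho|\le\sqrt\lambda$. There the expansion (4) converges uniformly and the $y$ integral converges absolutely, so we may integrate term by term.

A monomial $\rho^p\bar\rho^{\,p+j}=(\lambda y)^pX^j$ with even $j$ gives an odd integrand, and the semicircle picks up half of its residue. Let $[X^k]$ denote a Taylor coefficient. The contribution of the monomial to $\frac2\pi\iint K\,\mathrm{dDisc}\,G$ is

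$$\lambda^p\!\int_0^1\!\frac{y^{p+1}dy}{\sqrt{1-y}}\,[X^{2-j}]\frac{1-X^2}{\sqrt{y-X^2}}=\lambda^pB(p+\tfrac32,\tfrac12)\,[X^{2-j}]\,(1-X^2)\,{}_2F_1(\tfrac12,-1-p;-\tfrac12-p;X^2).$$

Only finitely many Taylor coefficients enter, and their integrals converge because $p\ge0$ and $p+j\ge0$. The hypergeometric function is the one in $k_{-1-p}$. A term $\rho^pk_{\bar a}(\bar z)$ thus contributes

$$\lambda^pB(p+\tfrac32,\tfrac12)\,4^{p+2}\,\mathop{\rm Res}_{\bar z=0}\ \bar z^{-2}k_{-1-p}(\bar z)\,k_{\bar a}(\bar z).$$

Both blocks are eigenfunctions of $\bar z^2\partial(1-\bar z)\partial$. When their eigenvalues differ, the integrand is a total derivative and the residue vanishes. The only other case is $\bar a=p+2$, where the residue is 1. Expanding $k_a(z)$ in powers of $\rho$ gives Eq. (7).

## Appendix B: Inequalities for the crossed channel

*General terms.* As a function of $\tau=\ln(1/z)$, the block $k=k_a(1-z)$ obeys

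$$\partial_\tau^2k=a(a-1)\,z\,k/(1-z)^2,\qquad k|_{\tau=0}=0.$$

For $a\ge1$ it is convex, so $k\le\tau\,\partial_\tau k$. For $\frac12\le a<1$ it is concave, with asymptote $C_a[\tau+2\psi(1)-2\psi(a)]$. Then $\partial_\tau k\ge C_a$ and $k\le C_a(\tau+\ln16)$. In both cases $k\le\ln(16/z)\,\partial_\tau k$, which gives

$$-\frac{\rho\,\partial_\rho g_a}{g_a}\ge\frac{1-\rho}{(1+\rho)\ln(16/z)}-\frac{2\delta\rho}{1-\rho}.\tag{B1}$$

The right side is positive for $\rho\le e^{-4}$, which proves the monotonicity used in Sec. III. For $\rho\le e^{-14}$ it exceeds $1/[\ln(1/\rho)+1.4]$. Since all terms are monotone, the derivative of a sum or integral is at least the sum or integral of the derivatives. This is the only direction we need.

*Known operators.* Euler's integral for $f_a(U)={}_2F_1(a,a;2a;1-U)$ gives

$$-U\partial_Uf_a=C_a\int_0^\infty\frac{a\,dv}{(1+v)^{a+1}(1+U/v)^a}\ge\frac{C_a}{(1+\sqrt U)^{2a}},\tag{B2}$$

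where we kept only $v\ge\sqrt U$. The three-dimensional scalar block, with $a=\Delta/2$ and $c=\Delta-\frac12$, is [14]

$$\mathcal G(1-z,1-\bar z)=C_a\sum_{m\ge0}\frac{(a)_m^2}{m!\,(c)_m}\,\frac{V^{a+m}f_{a+m}(U)}{C_{a+m}}.$$

Since $a>\delta$, the factor $(1-\rho)^{-2\delta}V^{a+m}$ decreases with $\rho$. We apply Eq. (B2) to each term, sum over $m$ and use Pfaff's transformation:

$$-\rho\partial_\rho\big[(1-\rho)^{-2\delta}\mathcal G\big]\ge C_a\sqrt{1-z}\;(\kappa\xi)^a\,\Psi(\kappa\xi),\qquad\kappa=\frac{1-z}{(1+\sqrt{z/\bar z})^2}.$$

The function $\Psi$ is decreasing, and both $z$ and $z/\bar z$ are at most $4\lambda$. The right side is therefore at least

$$(1-2\sqrt\lambda)^{2a}\,C_a\,\xi^a\,\Psi(\xi).$$

For the current, Eq. (B2) gives $-\rho\partial_\rho g_{3/2}\ge(1-2\sqrt\lambda)^3C_{3/2}$, while $k_{1/2}(1-\bar z)=\xi^{1/2}\Psi(\xi)$.

Finally, we apply Jensen's inequality to Euler's integral for $\Psi$ and use $\ln(1+v)\le0.7v^{3/4}$:

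$$1\ge\Psi\ge(1+a\xi/c)^{-b}\ge1-0.7\,b\,(a\xi/c)^{3/4}.$$

Averaging gives Eq. (13).

*The operator $\partial_L-\mu$.* At $L=14$, Eq. (B1) implies

$$(\partial_L-\mu)g_a\ge\big[1-15.4\mu-\mu\ln(1/xy)\big]\,(-\rho\partial_\rho g_a).$$

Where the bracket is nonnegative, we drop every operator except $t$ and $J$ and use the estimates above. This gives the sum in Eq. (18).

Since $\mu\le0.01901$, the bracket can be negative only for $xy<e^{-37}$. There we use $(\partial_L-\mu)g_a\ge-\mu g_a$. By Eq. (3), the total double discontinuity entering $\Sigma_T+\Sigma_A$ is at most $4G_-\le4G_+$. Monotonicity of $G_+$ in each argument and crossing give

$$G_+(z,\bar z)\le G_+(\tfrac12,\tfrac12)\max(1,\xi^{-\delta})\qquad\text{for }z\le\tfrac12.$$

The function $z^{-2\delta}G_+(z,z)$ is stationary at $z=\frac12$, and $z\frac{d}{dz}G_+(z,z)\ge\Delta_t\,[G_+(z,z)-1]$. Hence $G_+(\frac12,\frac12)\le\Delta_t/(\Delta_t-2\delta)<8$.

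We bound the indicator of the region by $(e^{-37}/xy)^{3/4}$. Equation (9) gives $\iint K(xy)^{-3/4}(1+\xi^{-\delta})<16$. The negative part is therefore smaller in magnitude than

$$\mu\,\frac{2e^{14\delta}}{\pi\mathcal N}\times32\times16\times e^{-111/4}<10^{-8},$$

which completes the proof of Eq. (18).
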